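# A short proof of the skew-duoidal Eckmann–Hilton theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lack and Street relate skew duoidal structures to opmonoidal monads by a 2-adjunction. We replace their long pasting computation by four equalities, which use only a braiding-free fragment of the interchange law. The same argument gives an adjunction in any monoidal bicategory. We also show that the original statement needs a correction, because some of the 2-cells in it need not be opmonoidal. We prove it on the largest 2-categories on which it is defined.

## 1. Introduction

### The theorem of Lack and Street

Let $\mathcal M$ be a braided monoidal bicategory. Let $\mathcal K$ be the 2-category of lax braided monoidales (pseudomonoids) in $\mathcal M$, opmonoidal morphisms and opmonoidal 2-cells. We write $a\cdot b$ for the product of a monoidale and $e$ for its unit. We write $f_2\colon f(a\cdot b)\to fa\cdot fb$ and $f_0\colon fe\to e$ for an opmonoidal structure. Section 2 justifies this notation. There are two 2-categories to compare.

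* $\mathcal O$ consists of the monads $t$ in $\mathcal K$. A 1-cell $t\to s$ is a monad opmorphism $(f,\varphi\colon ft\Rightarrow sf)$ in $\mathcal K$.
* $\mathcal D$ consists of the skew monoidales in $\mathcal K$ with unit $e$, and their opmonoidal morphisms. An object has a second, opmonoidal, product $*$. Its constraints $\alpha\colon (a*b)*c\to a*(b*c)$, $\lambda\colon e*a\to a$ and $\rho\colon a\to a*e$ are opmonoidal, but need not be invertible.

The opmonoidal structure of $*$ includes the interchange
$$\gamma\colon (x\cdot a)*(u\cdot b)\to (x*u)\cdot(a*b).$$

A skew monoidale $A$ gives a monad $RA$ [Sz, Lemma 2.6]:
$$ta=a*e,\qquad \eta=\rho,\qquad \mu=(1*\lambda_e)\circ\alpha .$$
An opmonoidal monad $t$ gives a skew monoidale $Tt$ in $\mathcal M$ [LS1, Propositions 4.6 and 4.7]. It has product $ta\cdot b$, unit $e$, and constraints
$$\alpha'=(\mu\cdot1\cdot1)\circ(t_2\cdot1),\qquad \lambda'=t_0\cdot1,\qquad \rho'=\eta .$$
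On 1-cells, $T(f,\varphi)$ is $f$ with the structure cell $(\varphi\cdot 1)\circ f_2$. For $A\in\mathcal D$ there is a comparison
$$\chi_{a,b}\colon\ a*b=(a\cdot e)*(e\cdot b)\xrightarrow{\ \gamma\ }ta\cdot(e*b)\xrightarrow{1\cdot\lambda}ta\cdot b .$$

The main theorem of Lack and Street [LS2, Theorem 3.4] says that $\chi$ is the unit of a 2-adjunction $R\dashv T$ between $\mathcal D$ and $\mathcal O$. It adds that the counit is invertible, and that the image of $T$ consists of the objects with $\chi$ invertible. Their Theorem 2.1 is the resulting equivalence for $\mathcal M=\mathbf{Cat}$, and their Theorem 3.5 is a criterion for $\chi$ to be invertible.

Theirs is the only proof I know. Nearly all of it is spent showing that $\chi$ respects associativity. This takes an auxiliary cell $\psi\colon a*(b\cdot c)\to(a*b)\cdot c$, three propositions about $\psi$, and more than a dozen pasting diagrams. Szlachányi's Representability Theorem [Sz] characterizes the structures $Tt$ in $\mathbf{Cat}$ by different data, and is not used here.

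### A necessary correction

The statement presupposes that $\chi$ and the cells defining $T$ are 2-cells of $\mathcal K$, that is, opmonoidal. This is not checked in [LS2], and Section 5 shows that both can fail in $\mathbf{Cat}$. So the statement is false if read literally.

We therefore name the locally full sub-2-categories on which it is defined.

* $\mathcal O^\circ$ consists of the objects and 1-cells of $\mathcal O$ that $T$ sends into $\mathcal D$.
* $\mathcal D^\circ$ consists of the objects $A\in\mathcal D$ with $RA\in\mathcal O^\circ$ and $\chi$ opmonoidal, and the 1-cells between them that $R$ sends into $\mathcal O^\circ$.

Any two sub-2-categories between which $R$, $T$ and $\chi$ form an adjunction are contained in these. Hence (b) below is the strongest true form of the statement.

**Theorem 1.** Let $\mathcal M$ be any braided monoidal bicategory.

(a) For every $A\in\mathcal D$, the pair $(1,\chi)$ is an opmonoidal morphism $A\to TRA$ of skew monoidales in $\mathcal M$, 2-natural in $A$.

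(b) It is the unit of a 2-adjunction $R\dashv T$ between $\mathcal D^\circ$ and $\mathcal O^\circ$, whose counit is the canonical isomorphism $ta\cdot e\cong ta$. An object of $\mathcal D^\circ$ is isomorphic to one in the image of $T$ if and only if $\chi$ is invertible.

(c) For every $A\in\mathcal D$, the restriction of $\chi$ along $1\otimes e\colon A\to A\otimes A$ is invertible. So $\chi$ is invertible whenever this restriction is conservative, for example when $1\otimes e$ is opmonadic.

The computation in [LS2] establishes the first assertion of (a), which we prove under the same hypotheses.

### What is new

The cell $\psi$ splits off a factor on the right. We split one off on the left instead:
$$\sigma_{x,a,b}\colon (x\cdot a)*b\to tx\cdot(a*b).$$
This is $\gamma$ with $u=e$. Both $t_2$ (take $b=e$) and $\chi$ (take $a=e$ and apply $\lambda$) come from this one cell. Compatibility with associativity then takes the four equalities in Lemma 3.

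The properties of $\sigma$ that we need mention no braiding. Taking them as the definition of a *split* skew monoidale gives a new theorem that needs no restriction.

**Theorem 2.** In any monoidal bicategory, $\chi$ is the unit of a 2-adjunction $R\dashv T$ between split skew monoidales and all opmonoidal monads on monoidales. The counit is invertible. An object is isomorphic to one in the image of $T$ if and only if $\chi$ is invertible.

Every object and 1-cell of $\mathcal D$ is split (Lemma 4). Thus Theorem 2 applies to all of $\mathcal D$ and all of $\mathcal O$, and Theorem 1 follows from it. We assume only standard coherence theorems and the two constructions $RA$ and $Tt$ cited above.

## 2. Computing with elements

Every monoidal bicategory is monoidally biequivalent to a Gray monoid [GPS], so assume that $\mathcal M$ is one. For an object $A$, let
$$\widehat A=\coprod_X\mathcal M(X,A),$$
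and call the objects of this category *elements* of $A$. For $x\colon X\to A$ and $y\colon Y\to B$, put $x\boxtimes y=(x\otimes B)\circ(X\otimes y)$.

The functors $\boxtimes$ are strictly associative and unital, and the Gray interchangers make them pseudonatural in $A$ and $B$. So $A\mapsto\widehat A$ is a lax monoidal 2-functor to categories. It takes monoidales, skew monoidales, opmonoidal morphisms and monads to their ordinary counterparts.

A 2-cell between 1-cells $A^{\otimes n}\to B$ is recovered from the induced natural transformation by evaluating at $(1_A,\dots,1_A)$. Hence equations between pasted 2-cells can be checked on elements. This way of reasoning follows Houston's calculus of components [Ho].

By Mac Lane's coherence theorem we suppress the constraints of the product $\cdot$, but never those of $*$. Beyond the fact that $RA$ is a monad, we use two of the skew monoidal axioms:
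$$\lambda_{b*c}\circ\alpha_{e,b,c}=\lambda_b*1,\qquad \lambda_e\circ\rho_e=1. \tag{L}$$
An opmonoidal morphism for $*$ has cells $F\colon f(a*b)\to fa*fb$ and $f_0\colon fe\to e$ satisfying
$$(1*F)\circ F\circ f\alpha=\alpha\circ(F*1)\circ F,\tag{O1}$$
$$\lambda\circ(f_0*1)\circ F=f\lambda,\tag{O2}$$
$$(1*f_0)\circ F\circ f\rho=\rho.\tag{O3}$$

## 3. Proof of Theorem 2

**Definition.** Let $A$ be a monoidale that also has a skew monoidal structure $*$ with the same unit $e$. Let $(t,\eta,\mu)=RA$. We call $A$ *split* when it is equipped with a 2-cell
$$\sigma_{x,a,b}\colon (x\cdot a)*b\to tx\cdot(a*b)$$
such that, with $t_2=\sigma_{-,-,e}$ and $t_0=\lambda_e$,
$$(1\cdot\sigma_{y,a,b})\circ\sigma_{x,\,y\cdot a,\,b}=(t_2\cdot1)\circ\sigma_{x\cdot y,\,a,\,b},\tag{S1}$$
$$(t_0\cdot1)\circ\sigma_{e,a,b}=1,\qquad(1\cdot t_0)\circ\sigma_{x,e,e}=1,\tag{S2}$$
$$\sigma_{x,a,b*c}\circ\alpha_{x\cdot a,b,c}=(\mu_x\cdot\alpha_{a,b,c})\circ\sigma_{tx,\,a*b,\,c}\circ(\sigma_{x,a,b}*1),\tag{S3}$$
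$$t_2\circ\rho_{x\cdot a}=\rho_x\cdot\rho_a.\tag{S4}$$
Axiom (S1) and the first half of (S2) say that each $-*b$ is a comodule functor over $t$, as in [AC].

A *split morphism* is a 1-cell $f$ with opmonoidal structures $(f_2,f_0)$ for $\cdot$ and $(F,f_0)$ for $*$, such that, with $\varphi_x=(1*f_0)\circ F_{x,e}$,
$$(\varphi_x\cdot F_{a,b})\circ f_2\circ f\sigma_{x,a,b}=\sigma_{fx,fa,fb}\circ(f_2*1)\circ F_{x\cdot a,b}.\tag{M}$$
These compose, by pasting the squares (M). The 2-cells between them are those that are opmonoidal for both products.

### The unit

Put $\chi_{a,b}=(1\cdot\lambda_b)\circ\sigma_{a,e,b}$.

**Lemma 3.** For split skew monoidales and split morphisms,
$$\chi_{a,e}=1,\qquad (t_0\cdot1)\circ\chi_{e,b}=\lambda_b,\tag{1}$$
$$(1\cdot\chi_{y,b})\circ\sigma_{x,y,b}=(t_2\cdot1)\circ\chi_{x\cdot y,b},\tag{2}$$
$$(1\cdot\chi_{b,c})\circ\chi_{a,b*c}\circ\alpha=\alpha'\circ\chi_{ta\cdot b,c}\circ(\chi_{a,b}*1),\tag{3}$$
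$$(\varphi_x\cdot1)\circ f_2\circ f\chi_{x,b}=\chi_{fx,fb}\circ F_{x,b}.\tag{4}$$

*Proof.* Equations (1) are immediate from (S2). For (2), put $a=e$ in (S1) and compose with $1\cdot1\cdot\lambda_b$.

Equation (3) is the compatibility with associativity:
$$\begin{aligned}
&(1\cdot\chi_{b,c})\circ\chi_{a,b*c}\circ\alpha\\
&\quad=(\mu\cdot\chi_{b,c})\circ\bigl(1\cdot(\lambda_{b*c}\circ\alpha_{e,b,c})\bigr)\circ\sigma_{ta,e*b,c}\circ(\sigma_{a,e,b}*1)&&\text{by (S3)}\\
&\quad=(\mu\cdot\chi_{b,c})\circ\bigl(1\cdot(\lambda_b*1)\bigr)\circ\sigma_{ta,e*b,c}\circ(\sigma_{a,e,b}*1)&&\text{by (L)}\\
&\quad=(\mu\cdot\chi_{b,c})\circ\sigma_{ta,b,c}\circ(\chi_{a,b}*1)&&\text{by naturality}\\
&\quad=(\mu\cdot1\cdot1)\circ(t_2\cdot1)\circ\chi_{ta\cdot b,c}\circ(\chi_{a,b}*1)&&\text{by (2).}
\end{aligned}$$

For (4), put $a=e$ in (M) and compose with $1\cdot(\lambda\circ(f_0*1))$. Use (O2) on the left. On the right, use naturality of $\sigma$ and $(1\cdot f_0)\circ f_2=1$. ∎

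### The 2-functors

We next make the routine checks that $R$ and $T$ are defined in this setting.

**$R$ on objects.** With $b=e$, axioms (S1) and (S2) say that $t$ is opmonoidal. Axiom (S4) and $\lambda_e\circ\rho_e=1$ say that $\eta$ is opmonoidal. Putting $b=c=e$ in (S3) and composing with $1\cdot(1*\lambda_e)$ gives
$$t_2\circ\mu=(\mu\cdot\mu)\circ t_2\circ t(t_2).\tag{5}$$
Naturality of $\lambda$ and (L) give $t_0\circ\mu_e=\lambda_e\circ\lambda_{e*e}\circ\alpha=t_0\circ t(t_0)$. So $\mu$ is opmonoidal.

**$R$ on 1-cells.** Send $f$ to $(f,\varphi)$, and write $s$ for the monad on the codomain. Putting $b=e$ in (M) and composing with $1\cdot(1*f_0)$ gives
$$(\varphi\cdot\varphi)\circ f_2\circ f(t_2)=s_2\circ s(f_2)\circ\varphi.\tag{6}$$
By (O2),
$$f_0\circ f(t_0)=\lambda_e\circ(f_0*f_0)\circ F_{e,e}=s_0\circ s(f_0)\circ\varphi_e.\tag{7}$$
So $\varphi$ is opmonoidal. Axiom (O3) says $\varphi\circ f\eta=\eta$. Finally, (7), (O1) and naturality give
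$$\begin{aligned}
\varphi\circ f\mu&=\bigl(1*(\lambda_e\circ(f_0*f_0))\bigr)\circ(1*F)\circ F\circ f\alpha\\
&=\bigl(1*(\lambda_e\circ(f_0*f_0))\bigr)\circ\alpha\circ(F*1)\circ F=\mu\circ s\varphi\circ\varphi .
\end{aligned}$$

**$T$ on objects.** Split $Tt$ by $\sigma'=t_2\cdot1$, so that $\alpha'=(\mu\cdot1)\circ\sigma'$. Then (S1) and (S2) follow from coassociativity and the counit laws for $t_2$. Axiom (S4) holds because $\eta$ is opmonoidal. By (5) and coassociativity, both sides of (S3) are obtained by applying $-\cdot c$ to
$$t(t(x\cdot a)\cdot b)\xrightarrow{t(t_2\cdot1)}t(tx\cdot ta\cdot b)\xrightarrow{(t_2\cdot1)\circ t_2}ttx\cdot tta\cdot tb\xrightarrow{\mu\cdot\mu\cdot1}tx\cdot ta\cdot tb .$$
The counit law $(1\cdot t_0)\circ t_2=1$ gives $RTt=t$ as opmonoidal monads. It also gives $\chi=1$ on $Tt$.

**$T$ on 1-cells.** Given $(f,\varphi)$, put $F=(\varphi\cdot1)\circ f_2$. The counit law for $f$ gives $(1*f_0)\circ F_{x,e}=\varphi_x$, so $R$ recovers $\varphi$. Axiom (M) follows from (6) and coassociativity of $f_2$. Axiom (O2) follows from $s_0\circ s(f_0)\circ\varphi_e=f_0\circ f(t_0)$, and (O3) from $\varphi\circ f\eta=\eta$. For (O1), use $\varphi\circ f\mu=\mu\circ s\varphi\circ\varphi$, then (M), then naturality:
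$$\begin{aligned}
(1*F)\circ F\circ f\alpha'&=\bigl((\mu\circ s\varphi\circ\varphi)\cdot F\bigr)\circ f_2\circ f\sigma'\\
&=\bigl((\mu\circ s\varphi)\cdot1\bigr)\circ\sigma'\circ(f_2*1)\circ F=\alpha'\circ(F*1)\circ F .
\end{aligned}$$

Both constructions leave the underlying 2-cells unchanged. By naturality, the formulas for $\varphi$ and $F$ respect composition and the conditions on 2-cells.

### The adjunction

The pair $(1,\chi)$ is a split morphism $A\to TRA$. Indeed, (1) gives (O2) and (O3), equation (3) is (O1) by naturality of $\chi$, and (2) is (M). Equation (4) says that this morphism is natural in $A$. It is 2-natural because its underlying 1-cell is an identity.

We have $RT=1$ and $\chi T=1$, and (1) says that $R\chi=1$. The last two equations are the triangle identities for the identity counit. When the suppressed constraints are restored, this counit is $ta\cdot e\cong ta$.

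If $\chi$ is invertible, then $(1,\chi)$ is an isomorphism $A\cong TRA$. Conversely, if $A\cong Tt$, then naturality and $\chi T=1$ make $\chi$ invertible at $A$. This proves Theorem 2. ∎

## 4. Proof of Theorem 1

Now let $\mathcal M$ be braided. By [Gu, Theorem 27] we may assume that it is semistrict in the sense of Crans. Thus it is a Gray monoid whose braiding and hexagon 2-cells are identities whenever one of their indices is the unit object $I$.

Let $A\in\mathcal D$. Whisker the interchange 2-cell with elements $x,u,a,b$, where $u$ has domain $I$. By pseudonaturality, the braiding of $\mathcal M$ slides past $u\boxtimes a$ to the domains of these elements, where it is an identity. We obtain a natural arrow
$$\gamma\colon (x\cdot a)*(u\cdot b)\to(x*u)\cdot(a*b)$$
of $\widehat A$, the interchange *at* $(x,u),(a,b)$.

The hexagon cells are modifications, so they slide in the same way. Hence the usual axioms for $\gamma$ hold in $\widehat A$ whenever every crossing involves an element with domain $I$. This covers all the instances below, where $u$ is $e$, $e\cdot e$, $e*e$ or $fe$.

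**Lemma 4.** Let $\sigma_{x,a,b}$ be $\gamma$ at $(x,e),(a,b)$. Then every object and every 1-cell of $\mathcal D$ is split.

*Proof.* Since $\lambda$ is opmonoidal, the counit $e*e\to e$ of $*$ equals $\lambda_e$. So (S2) consists of instances of the counit laws for $\gamma$. Axiom (S1) is coassociativity of $\gamma$ at $(x,e),(y,e),(a,b)$. Axiom (S4) holds because $\rho$ is opmonoidal.

Opmonoidality of $\alpha$ at $(x,e,e),(a,b,c)$ reads
$$\gamma\circ(1*\sigma_{e,b,c})\circ\alpha=(\alpha_{x,e,e}\cdot\alpha_{a,b,c})\circ\sigma_{tx,a*b,c}\circ(\sigma_{x,a,b}*1),$$
where $\gamma$ is at $(x,e*e),(a,b*c)$. Compose with $(1*\lambda_e)\cdot1$. The right side becomes that of (S3). The left side becomes $\sigma_{x,a,b*c}\circ\alpha$, by naturality of $\gamma$ and (S2).

Now let $f$ be a 1-cell of $\mathcal D$. Its counit $fe\to e$ for $*$ is an opmonoidal 2-cell, and so equals $f_0$. Opmonoidality of $F$ at $(x,e),(a,b)$ reads
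$$(F_{x,e}\cdot F_{a,b})\circ f_2\circ f\sigma=\gamma\circ(f_2*f_2)\circ F .$$
Compose with $(1*f_0)\cdot1$. Naturality of $\gamma$ and $(f_0\cdot1)\circ f_2=1$ give (M). ∎

Parts (a) and (c) of Theorem 1 now follow from Theorem 2 and equation (1). For the last clause of (c), restriction along an opmonadic 1-cell is monadic, hence conservative.

For (b), write $\beta$ for the lax braiding of $A$. The interchange that [LS2] puts on $Tt$ is $(1\cdot\beta\cdot1)\circ(t_2\cdot1)$. Since $\beta_{a,e}=1$, it induces our splitting $t_2\cdot1$. So the 2-functor of Lemma 4, which is faithful on 1-cells and 2-cells, is compatible with $R$, $T$ and $\chi$.

By definition, $R$ maps $\mathcal D^\circ$ into $\mathcal O^\circ$. The suppressed constraints of a lax braided monoidale are opmonoidal, so $RT=1$ and $\chi T=1$ show that $T$ maps $\mathcal O^\circ$ into $\mathcal D^\circ$. For $A\in\mathcal D^\circ$, the unit $(1,\chi)$ is a 1-cell of $\mathcal D^\circ$, because $\chi$ is opmonoidal and $R\chi=1$.

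Naturality and the triangle identities are inherited from Theorem 2. So is the description of the image, since the inverse of an invertible opmonoidal 2-cell is opmonoidal. ∎

## 5. Why the correction is needed

This section is not used in the proofs above. Take $\mathcal M=\mathbf{Cat}$. Call an opmonoidal functor $f$ *braided* if $\beta\circ f_2=f_2\circ f\beta$. For $A\in\mathcal D$, define
$$\chi'_{a,b}\colon\ a*b=(e\cdot a)*(b\cdot e)\xrightarrow{\ \gamma\ }(e*b)\cdot ta\xrightarrow{\lambda\cdot1}b\cdot ta .$$

**Proposition 5.**

(i) The transformation $f_2$ is opmonoidal if and only if $f$ is braided.

(ii) The transformation $\chi$ is opmonoidal if and only if $\chi'=\beta\circ\chi$.

Part (i) is the lax form of a familiar fact; compare [JS, §5].

*Proof.* In both cases the nullary condition follows from a counit law. By coassociativity, the two sides of the binary condition have the form $(1\cdot p\cdot1)\circ d$ and $(1\cdot q\cdot1)\circ d$, as follows.

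In (i), $p=\beta\circ f_2$ and $q=f_2\circ f\beta$, and
$$d\colon f(a\cdot a'\cdot b\cdot b')\to fa\cdot f(a'\cdot b)\cdot fb'$$
is the iterate of $f_2$.

In (ii), using also that $\lambda$ is opmonoidal, $p=\beta\circ\chi$ and $q=\chi'$, and
$$d\colon(a\cdot a')*(b\cdot b')\to ta\cdot(a'*b)\cdot b'$$
is the iterate of $\gamma$ at $(a,e),(a',b),(e,b')$, followed by $1\cdot1\cdot\lambda$.

So $p=q$ is sufficient. Putting $a=b'=e$ and applying the counits to the outer factors shows that it is necessary. ∎

The constraints of $Tt$ are built from $t_2$ and opmonoidal cells, and $t_2=\alpha'_{a,b,e}\circ t(\eta_a\cdot1)$. Hence the objects of $\mathcal O^\circ$ are exactly the braided opmonoidal monads. Every 1-cell $(f,\varphi)$ between them with $f$ braided lies in $\mathcal O^\circ$.

**Example 6 ($T$ need not land in $\mathcal D$).** Let $H$ be a bialgebra over a field $k$ that is not cocommutative, and let $t=H\otimes-$ on vector spaces. This is an opmonoidal monad. The component of $t_2$ at $(k,k)$ is the comultiplication of $H$, so $t$ is not braided. Hence the associativity constraint of $Tt$ is not opmonoidal.

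**Example 7 ($\chi$ need not be opmonoidal).** Take $\mathbb Z/2$-graded real vector spaces, with the unsigned symmetry $\beta$. Let $*$ be the usual tensor product, with the interchange given by the signed symmetry $\beta'$. This is an object of $\mathcal D$ with $t=1$ and $\chi=1$. But $\chi'=\beta'\ne\beta$.

If $\chi$ is invertible and opmonoidal, the constraints of $TRA$ are transported from those of $A$ along $\chi$. They are therefore opmonoidal, and $A\in\mathcal D^\circ$. Restricting Theorem 1(b) to 1-cells over the identity of a fixed monoidal category gives the corrected form of [LS2, Theorem 2.1].

**Corollary 8.** On a lax braided monoidal category, $T$ is an equivalence between braided opmonoidal monads and those skew duoidal structures with unit $e$ for which $\chi$ is invertible and $\chi'=\beta\circ\chi$.

No correction is needed in two important settings. First, replace $\mathcal K$ by symmetric monoidal categories and symmetric opmonoidal functors. Then the product $ta\cdot b$ is a symmetric opmonoidal functor, and symmetry of $*$ at $(a,e),(e,b)$ gives $\chi'=\beta\circ\chi$. So the theorem holds there verbatim. Second, for the canonical monoidales in bicategories of spans, used for quantum categories in [LS2, §4], every 2-cell is opmonoidal.

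## References

[AC] M. Aguiar and S. U. Chase, *Generalized Hopf modules for bimonads*, arXiv:1212.3539.

[GPS] R. Gordon, A. J. Power and R. Street, *Coherence for tricategories*, Mem. Amer. Math. Soc. 117 (1995), no. 558.

[Gu] N. Gurski, *Loop spaces, and coherence for monoidal and braided monoidal bicategories*, Adv. Math. 226 (2011), 4225–4265. Numbering as in arXiv:1102.0981.

[Ho] R. Houston, *Linear logic without units*, PhD thesis, University of Manchester, 2007; arXiv:1305.2231.

[JS] A. Joyal and R. Street, *Braided tensor categories*, Adv. Math. 102 (1993), 20–78.

[LS1] S. Lack and R. Street, *Skew monoidales, skew warpings and quantum categories*, Theory Appl. Categ. 26 (2012), 385–402.

[LS2] S. Lack and R. Street, *A skew-duoidal Eckmann–Hilton argument and quantum categories*, arXiv:1210.8192. All statements and numbering refer to the arXiv version.

[Sz] K. Szlachányi, *Skew-monoidal categories and bialgebroids*, Adv. Math. 231 (2012), 1694–1730.
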